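\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\FW}[1]{(\mathrm{FW}_{#1})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\title{Cubulated groups with a fixed point in every smaller dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 1$ we construct an infinite torsion-free hyperbolic group that acts freely and cocompactly on a CAT(0) cube complex of dimension $n+1$, and that fixes a point whenever it acts on a CAT(0) cube complex of dimension at most $n$. This solves two problems of Genevois with a single group. A variant of the construction gives groups with the same two cubical properties and no proper subgroup of finite index, which proves a conjecture of Genevois. The main tool is an inequality between translation lengths that holds in dimension $n$ and fails in dimension $n+1$.
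\end{abstract}

\section{Introduction}

A basic question about a group that acts on a CAT(0) cube complex is how small the dimension of the complex can be. Lower bounds come from fixed point properties. A group has property $\FW{n}$ if each of its actions by cubical automorphisms on a CAT(0) cube complex of dimension at most $n$ has a fixed point. For $n=1$ this is Serre's property (FA).

An infinite group with $\FW{n}$ cannot act properly in dimension $n$. The extreme situation is therefore that it acts properly and cocompactly in dimension $n+1$. Genevois \cite{Ge23} showed that some virtually abelian groups have $\FW{n}$ but not $\FW{n+1}$. He asked, for every $n$, for a torsion-free group in the extreme situation \cite[Problem 4.3]{Ge23} and for a hyperbolic one \cite[Problem 4.4]{Ge23}. He also conjectured that for every $n$ there is an infinite cubulable group with $\FW{n}$ and no proper subgroup of finite index \cite[Section 4]{Ge23}.

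In this paper we solve both problems (see Theorem \ref{hyperbolic}) and prove the conjecture (see Theorem \ref{no quotients}).

\subsection{Main results}

Fix an integer $n\geq 1$. Our first result meets the requirements of the two problems simultaneously.

\begin{theorem}\label{hyperbolic}
There is an infinite torsion-free hyperbolic group that has $\FW{n}$ and acts freely and cocompactly on a CAT(0) cube complex of dimension $n+1$.
\end{theorem}

Our second result proves the conjecture, with a torsion-free group and in the smallest possible dimension.

\begin{theorem}\label{no quotients}
There is an infinite torsion-free group that has $\FW{n}$, has no proper subgroup of finite index, and acts freely and cocompactly on a CAT(0) cube complex of dimension $n+1$.
\end{theorem}

Both theorems are obtained by taking $Z$ to be a point in the following embedding theorem.

\begin{theorem}\label{main}
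Let $Z$ be a compact connected nonpositively curved cube complex of dimension at most $n+1$. There are a compact connected nonpositively curved cube complex $X$ of dimension $n+1$, and a local isometry from the cubical subdivision of $Z$ to $X$, such that $\pi_1X$ is infinite and has $\FW{n}$. Moreover:
\begin{enumerate}
\item If $\pi_1Z$ is hyperbolic, then $X$ can be chosen so that $\pi_1X$ is hyperbolic.
\item For any $Z$, the complex $X$ can be chosen so that $\pi_1X$ has no proper subgroup of finite index.
\end{enumerate}
\end{theorem}

The \emph{cubical dimension} of a group is the least dimension of a CAT(0) cube complex on which it acts properly. We can compute it exactly for our examples.

\begin{cor}\label{dimension}
For every $d\geq 2$ there is a hyperbolic group of cohomological dimension $2$ whose cubical dimension is exactly $d$.
\end{cor}

\begin{Remark}
The two parts of Theorem \ref{main} cannot hold for the same $X$, since cocompactly cubulated hyperbolic groups are residually finite \cite{Ag13}.
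\end{Remark}

\subsection{Methods of proof}

Suppose that $2n+2$ convex subcomplexes of a CAT(0) cube complex intersect in the same pattern as the facets of an $(n+1)$-cube. Hyperplanes separating the opposite pairs must cross each other, so the dimension is at least $n+1$. We turn this observation into an inequality between translation lengths of explicit words in $2n+2$ automorphisms. The inequality holds for every action in dimension at most $n$.

First, we build a cube complex with free fundamental group that violates the inequality. It is a large $(n+1)$-dimensional box with a family of circles attached along each facet.

Next, we attach cylinders that make finitely many test elements conjugate to powers of one element $t$. In every action, the translation lengths of the test elements are then proportional to their lengths in our complex. In dimension at most $n$ the inequality forces the constant of proportionality to be zero. With enough test elements, it follows that a certain free subgroup has a fixed point.

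Lastly, we attach squares that make this free subgroup surject onto the whole group. No corner of these squares lies on a cycle of length at most four in the link. This step therefore preserves nonpositive curvature, the dimension, and hyperbolicity.

\subsection{Related works}

The closest earlier work is \cite{Ge23}. It characterizes $\FW{n}$ for finitely generated groups without nonabelian free subgroups. It also gives cocompactly cubulated, acylindrically hyperbolic groups with $\FW{n}$, which are virtually graph products of finite groups.

Pride \cite{Pr83} constructed small cancellation groups with (FA). Jankiewicz \cite{Ja20} constructed, for each $n$, a $C'(1/6)$ group with no proper action in dimension $n$. Munro \cite{Mu23} proved that random groups have $\FW{n}$. Together with \cite{OW11}, this gives torsion-free hyperbolic groups with $\FW{n}$ that are cocompactly cubulated in some dimension. These results do not give a cubulation whose dimension matches the lower bound.

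Several of our ingredients have known antecedents. The comparison of a hyperplane with its first $n$ translates, and the passage to the power $n!$, are as in \cite{Ja20}. Composing two flips to move a half-space inside itself is an argument of Caprace and Sageev \cite{CS11}. The observation about facets is the one behind Roberts' lower bound for boxicity \cite{Ro69}. Proposition \ref{finite test} is a bounded form of a theorem of Sageev \cite{Sa95}, and short hyperbolic elements are also produced in \cite{KS19}. Making a subgroup surject onto a hyperbolic quotient is a method of Ol'shanskii \cite{Ol93}, and Wise \cite{Wi98} imposes relations while keeping the links of large girth.

\subsection{Structure of the paper}

Section \ref{s2} collects the known facts that we use.

In Section \ref{s3}, we prove the inequality between translation lengths.

In Section \ref{s4}, we show that a fixed point is detected by words of bounded length.

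In Sections \ref{s5} and \ref{s6}, we construct the complex $X$.

In Section \ref{s7}, we prove that $\pi_1X$ has $\FW{n}$.

In Sections \ref{s8} and \ref{s9}, we prove parts 1 and 2 of Theorem \ref{main}.

\section{Cube complexes}\label{s2}

\subsection{Nonpositively curved cube complexes}

We allow faces of a single cube to be identified. A cube complex is \emph{nonpositively curved} if the link of every vertex is a flag simplicial complex. By Gromov's criterion, the universal cover of a compact connected complex of this kind is a CAT(0) cube complex \cite[Chapter II.5]{BH99}. In particular, the fundamental group is torsion-free. A cubical map that embeds every link as a full subcomplex is a local isometry, and it is injective on fundamental groups.

\begin{defn}
A nonempty closed edge path is \emph{straight} if, at each of its vertices, the incoming and outgoing edges determine distinct and nonadjacent vertices of the link.
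\end{defn}

A straight path is a closed local geodesic, so it represents an element of infinite order. We denote the length of an edge path $w$ by $|w|$.

\subsection{Half-spaces and translation lengths}

Let $Y$ be a CAT(0) cube complex of dimension at most $n$. We regard a half-space $\h$ as a set of vertices and denote its complement by $\h^*$. Two half-spaces $\h,\kk$, or their hyperplanes, \emph{cross} if the four sets $\h\cap\kk$, $\h\cap\kk^*$, $\h^*\cap\kk$, $\h^*\cap\kk^*$ are nonempty. We use the following standard facts (see \cite{Sa95}).
\begin{enumerate}
\item The distance $d(x,x')$ between vertices in the $1$-skeleton is the number of half-spaces that contain $x'$ but not $x$.
\item A family of pairwise crossing hyperplanes has at most $n$ members.
\item Choose one side of each hyperplane, so that the chosen sides pairwise intersect and all but finitely many contain a given vertex. Then exactly one vertex lies in all the chosen sides.
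\end{enumerate}

An action on $Y$ is \emph{without inversions} if no element sends a half-space to its complement. Every action has this property after a cubical subdivision of $Y$, and subdivision preserves the dimension. An action with a bounded orbit has a fixed point \cite[Corollary II.2.8]{BH99}.

The \emph{translation length} of an automorphism $g$ is
$$\ell(g)=\lim_{m\to\infty}\frac{d(x,g^mx)}{m}.$$
It does not depend on the vertex $x$ and is invariant under conjugation. It satisfies $\ell(g^m)=|m|\ell(g)$ and $\ell(g)\leq d(x,gx)$.

\begin{theorem}[Haglund \cite{Ha23}]\label{haglund}
If a group acts on $Y$ without inversions, then each element $g$ either fixes a vertex or translates along a geodesic line of the $1$-skeleton. In particular, there is a vertex $x$ with $d(x,gx)=\ell(g)$.
\end{theorem}

\subsection{Hyperbolic groups and simple groups}

We need three more results.

\begin{theorem}[\cite{CDEHV08}, see also \cite{Ge19}]\label{grids}
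The $1$-skeleton of a CAT(0) cube complex is hyperbolic if and only if there is an $m$ such that it contains no isometrically embedded $m\times m$ square grid.
\end{theorem}

\begin{theorem}[Bestvina--Feighn \cite{BF92}, see also \cite{Ka01}]\label{combination}
Consider a finite graph of hyperbolic groups whose edge groups are quasi-isometrically embedded in the vertex groups. Assume that there is a bound on the length of a segment of the Bass--Serre tree fixed by a nontrivial element. Then the fundamental group is hyperbolic.
\end{theorem}

\begin{theorem}[Burger--Mozes \cite{BM00}]\label{simple}
There is an infinite simple group that acts freely and cocompactly on a product of two locally finite regular trees.
\end{theorem}

\section{Translation lengths detect the dimension}\label{s3}

Throughout this section a group $\Gamma$ acts without inversions on a CAT(0) cube complex $Y$ of dimension at most $n$. For the rest of the paper we put
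$$k=n!,\qquad c=16n^3+4k.$$
Our goal is the following inequality.

\begin{theorem}\label{inequality}
Let $a_0,b_0,\dots,a_n,b_n\in\Gamma$ and let $\mu\geq 0$. Assume that
$$\ell(u)\leq\mu\qquad\text{and}\qquad \ell(u^pv^q)\leq\mu$$
whenever $u\in\{a_i,b_i\}$, $v\in\{a_j,b_j\}$, $i\neq j$ and $1\leq p,q\leq n$. Then
$$\min_{0\leq i\leq n}\ell(a_i^kb_i^k)\leq c\mu.$$
\end{theorem}

Before proving it, we relate translation lengths to numbers of half-spaces.

\begin{prop}\label{orbits}
Let $g\in\Gamma$. The half-spaces $\h$ with $g\h\subsetneq\h$ form at most $\ell(g)$ orbits under $\langle g\rangle$.
\end{prop}

\begin{proof}
Choose a vertex $x$ with $d(x,gx)=\ell(g)$. If $g\h\subsetneq\h$, then $(g^j\h)_{j\in\Z}$ is a strictly decreasing chain. Only finitely many hyperplanes separate two given vertices, so the intersection of this chain is empty and its union contains every vertex. Hence $x\in g^j\h\setminus g^{j+1}\h$ for some $j$. The half-space $g^{j+1}\h$ contains $gx$ but not $x$. Thus each orbit contains one of the $\ell(g)$ half-spaces with this property.
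\end{proof}

\begin{defn}
An element $g$ \emph{displaces} a half-space $\h$ if $\h\cap g\h=\emptyset$.
\end{defn}

\begin{prop}\label{two flips}
Let $f,g\in\Gamma$. There are at most $\ell(fg)$ half-spaces $\h$ such that $f$ displaces $\h$ and $g$ displaces $\h^*$.
\end{prop}

\begin{proof}
Let $\h$ be such a half-space. There are no inversions, so $f\h\subsetneq\h^*$ and
$$gf\h\subsetneq g\h^*\subset\h.$$
Suppose that $\kk=(gf)^m\h$, with $m\geq 1$, is another one. Since $\h^*\subset\kk^*$, we get
$$\kk\subset gf\h\subsetneq g\h^*\subset g\kk^*\subset\kk,$$
which is absurd. The half-spaces in question therefore lie in distinct $\langle gf\rangle$-orbits. Proposition \ref{orbits} bounds their number by $\ell(gf)=\ell(fg)$.
\end{proof}

\begin{defn}
A half-space is \emph{$g$-small} if it is displaced by one of $g,g^2,\dots,g^n$. We denote by $D(f,g)$ the set of half-spaces $\h$ such that $\h$ is $f$-small and $\h^*$ is $g$-small.
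\end{defn}

The set of $g$-small half-spaces is invariant under $g$, and a half-space contained in a $g$-small one is $g$-small. Proposition \ref{two flips} gives
\begin{equation}\label{upper}
|D(f,g)|\leq\sum_{p,q=1}^n\ell(f^pg^q).
\end{equation}
The next three propositions lead to a bound in the other direction.

\begin{prop}\label{nested}
If neither $\h$ nor $\h^*$ is $g$-small, then $g^k\h\subset\h$ or $\h\subset g^k\h$.
\end{prop}

\begin{proof}
The $n+1$ half-spaces $\h,g\h,\dots,g^n\h$ do not pairwise cross. So there is $1\leq j\leq n$ such that $\h$ and $g^j\h$ do not cross. By assumption, $\h\cap g^j\h$ and $\h^*\cap g^j\h^*$ are nonempty. Hence one of $\h$ and $g^j\h$ contains the other. The claim follows because $j$ divides $k$.
\end{proof}

\begin{prop}\label{displacement}
Let $x,z$ be vertices. Assume that no half-space containing $z$ but not $x$ is $g$-small. Then
$$d(z,g^kz)\leq 2k\,d(x,gx).$$
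\end{prop}

\begin{proof}
We count the half-spaces $\h$ with $z\in\h$ and $g^kz\notin\h$. At most $k\,d(x,gx)$ of them separate two of the vertices $x,gx,\dots,g^kx$. Let $\h$ be one of the others, so that these $k+1$ vertices lie on one side of its hyperplane. That side is not $g$-small, because it contains both $x$ and $g^jx$ for each $1\leq j\leq n$.

We claim that the other side is not $g$-small either. If the other side is $\h$, then it contains $z$ but not $x$, and the assumption applies. If the other side is $\h^*$, then it contains $g^kz$ but not $g^kx$, and the assumption applies to $g^{-k}\h^*$.

By Proposition \ref{nested}, one of $\h$ and $g^{-k}\h$ contains the other. Since $z\in\h\setminus g^{-k}\h$, we have $g^{-k}\h\subsetneq\h$, and $\h$ is the smallest member of its $\langle g^k\rangle$-orbit that contains $z$. So these half-spaces lie in distinct orbits. By Proposition \ref{orbits}, there are at most $\ell(g^{-k})\leq k\,d(x,gx)$ of them.
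\end{proof}

\begin{prop}\label{lower}
For all $f,g\in\Gamma$ we have
$$\ell(f^kg^k)\leq 2|D(f,g)|+2k\ell(f)+2k\ell(g).$$
\end{prop}

\begin{proof}
Choose vertices $x,x'$ with $d(x,fx)=\ell(f)$ and $d(x',gx')=\ell(g)$. Let $\PP$ be the finite set of half-spaces that contain $x'$ but not $x$, ordered by inclusion.

Every upward closed subset $\A\subset\PP$ determines a vertex $z_\A$, as follows. Choose the members of $\A$, the complements of the members of $\PP\setminus\A$, and all half-spaces containing both $x$ and $x'$. If $\h\in\A$ and $\kk\in\PP\setminus\A$, then $\h\not\subset\kk$, so $\h$ meets $\kk^*$. Any other two chosen half-spaces have $x$ or $x'$ in common. We let $z_\A$ be the vertex lying in all of them.

Consider the upward closed sets
$$\A'=\{\h\in\PP\mid \h^*\text{ is $g$-small}\},\qquad
\A=\{\h\in\A'\mid \h\text{ is not $f$-small}\},$$
and put $z=z_\A$, $z'=z_{\A'}$. Then $d(z,z')=|\A'\setminus\A|\leq|D(f,g)|$.

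The half-spaces containing $z$ but not $x$ are the members of $\A$, and none of them is $f$-small. The half-spaces containing $z'$ but not $x'$ are the complements of the members of $\PP\setminus\A'$, and none of them is $g$-small. Proposition \ref{displacement} gives $d(z,f^kz)\leq 2k\ell(f)$ and $d(z',g^kz')\leq 2k\ell(g)$. Finally,
$$\ell(f^kg^k)\leq d(z,f^kz)+d(z,g^kz)\leq d(z,f^kz)+d(z',g^kz')+2d(z,z'),$$
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inequality}]
Suppose that $\ell(a_i^kb_i^k)>c\mu$ for every $i$. By Proposition \ref{lower},
$$|D(a_i,b_i)|>8n^3\mu.$$

Call a half-space \emph{$i$-bad} if it or its complement lies in $D(u,v)$, for some $u\in\{a_i,b_i\}$ and some $v\in\{a_j,b_j\}$ with $j\neq i$. There are $4n$ such pairs $(u,v)$, and $|D(u,v)|\leq n^2\mu$ by (\ref{upper}). So there are at most $8n^3\mu$ half-spaces that are $i$-bad. For each $i$ we can therefore choose $\h_i\in D(a_i,b_i)$ that is not $i$-bad.

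We claim that $\h_i$ and $\h_j$ cross for $i\neq j$. Otherwise, there are disjoint half-spaces $\kk_i\in\{\h_i,\h_i^*\}$ and $\kk_j\in\{\h_j,\h_j^*\}$. The half-space $\kk_i^*$ is $u$-small for some $u\in\{a_i,b_i\}$, and $\kk_j^*$ is $v$-small for some $v\in\{a_j,b_j\}$. Since $\kk_i\subset\kk_j^*$, the half-space $\kk_i$ is $v$-small too. Thus $\kk_i^*\in D(u,v)$ and $\h_i$ is $i$-bad, contrary to its choice.

We have found $n+1$ pairwise crossing hyperplanes, which is impossible.
\end{proof}

\section{A finite test for the existence of a fixed point}\label{s4}

Sageev \cite{Sa95} showed that a finitely generated group acting on a finite dimensional CAT(0) cube complex with unbounded orbits contains an element of positive translation length. We need a bound on the word length of this element. Put
$$r=4n+2.$$

\begin{prop}\label{finite test}
Let $\Gamma$ act without inversions on a CAT(0) cube complex $Y$ of dimension at most $n$. Let $\Sigma$ be a finite symmetric generating set of $\Gamma$. If $\ell(g)=0$ for every $g$ of word length at most $r$, then $\Gamma$ fixes a point of $Y$.
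\end{prop}

\begin{proof}
Let $B_m\subset\Gamma$ be the ball of radius $m$. Call a hyperplane \emph{exceptional} if its orbit has at most $n$ elements.

Let $H$ be a hyperplane that is not exceptional. The sets $B_0H\subset B_1H\subset\cdots$ grow strictly until they exhaust the orbit, so $B_nH$ has at least $n+1$ elements. Two of them do not cross. Hence there is $g\in B_{2n}$ such that $gH\neq H$ and $gH$ does not cross $H$. By Proposition \ref{orbits}, $g$ does not send a side of $H$ properly into itself. It follows that $g$ displaces a side of $H$.

Let $\mathcal{S}$ be the set of sides of non-exceptional hyperplanes that are displaced by an element of $B_{2n}$. We have just seen that every non-exceptional hyperplane has a side in $\mathcal{S}$.

We claim that $\mathcal{S}$ is $\Gamma$-invariant. Let $\h\in\mathcal{S}$ and $\sigma\in\Sigma$. Then $\sigma\h$ is displaced by an element of $B_{2n+2}$. If $\sigma\h^*$ were in $\mathcal{S}$, Proposition \ref{two flips} would give an element of $B_{4n+2}$ of positive translation length. Therefore $\sigma\h\in\mathcal{S}$.

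Fix a vertex $x$. A member of $\mathcal{S}$ that contains $x$ omits some vertex of the finite set $B_{2n}x$. So $x$ lies in only finitely many members of $\mathcal{S}$, say $m$. By invariance, each vertex $gx$ also lies in exactly $m$ of them. Thus at most $2m$ non-exceptional hyperplanes separate $x$ from $gx$.

Every hyperplane that separates $x$ from $gx$ is a translate of a hyperplane that separates $x$ from $\sigma x$, for some $\sigma\in\Sigma$. The exceptional ones therefore belong to a finite set that does not depend on $g$. Hence the orbit of $x$ is bounded.
\end{proof}

\section{Prescribing translation lengths}\label{s5}

In this section we carry out the first two steps of the construction. Let $Z$ be as in Theorem \ref{main}, and let $Z'$ be its cubical subdivision. Every closed edge path in $Z'$ has even length.

\subsection{The box}

Put $R=2nc$. Let $Q=[0,R]^{n+1}$, divided into unit cubes, with coordinates numbered $0,\dots,n$. Let $C$ be a circle with one vertex and one edge. For each facet $\Phi$ of $Q$, attach a copy of $\Phi\times C$ to $Q$ by identifying $\Phi\times\{\text{vertex}\}$ with $\Phi$. Denote the result by $K$. It has dimension $n+1$.

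Let $x$ be a vertex of $K$. Its link is obtained from its link in $Q$ by adding two vertices for each facet $\Phi$ containing $x$. Each of them is coned over the link of $x$ in $\Phi$, which is a full subcomplex. The added vertices are pairwise nonadjacent. Hence the link is flag and $K$ is nonpositively curved.

Since $Q$ and its facets are contractible, $K$ is homotopy equivalent to a wedge of circles. The group $\pi_1K$ is free on elements $\alpha_i,\beta_i$, $0\leq i\leq n$. They are represented by the circles along the facets where the $i$-th coordinate is $0$ and $R$, respectively.

\begin{prop}\label{box paths}
The following conjugacy classes are represented by straight paths in $K$.
\begin{enumerate}
\item The classes of $\alpha_i$ and $\beta_i$, by paths of length $1$.
\item The class of $u^{2p}v^{2q}$, where $u\in\{\alpha_i,\beta_i\}$, $v\in\{\alpha_j,\beta_j\}$, $i<j$ and $1\leq p,q\leq n$, by a path of length $2p+2q\leq 4n$.
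\item The class of $\alpha_i^{2k}\beta_i^{2k}$, by a path of length $4k+2R$.
\end{enumerate}
\end{prop}

\begin{proof}
The ends of the circles at a vertex are pairwise nonadjacent in its link. This proves 1. It also proves 2, since the facets of $u$ and $v$ have a common vertex.

For 3, take a segment in the $1$-skeleton of $Q$ that crosses $Q$ in the $i$-th direction. Go $2k$ times around the circle of $\alpha_i$ at one endpoint, follow the segment, go $2k$ times around the circle of $\beta_i$, and return. The segment is perpendicular to both facets, so it spans no square with either circle. Hence the path is straight.
\end{proof}

\subsection{The test words}

Take the disjoint union of $K$, $Z'$, and a wedge of eight oriented loops $t,y_0,\dots,y_6$. Let $X_0$ be the complex obtained by identifying all its vertices to one vertex. The link of $X_0$ is the disjoint union of the original links. So $X_0$ is nonpositively curved, and straight paths remain straight. We have
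$$\pi_1X_0=\pi_1Z*\pi_1K*F*F',$$
where $F$ is the free group on $t,y_0,\dots,y_6$ and $F'$ is a free group of finite rank.

\begin{defn}
A straight path in $X_0$ is \emph{admissible} if no two cyclically consecutive edges both belong to $\{y_0^{\pm1},\dots,y_6^{\pm1}\}$. In a path of length one, the edge is considered consecutive to itself.
\end{defn}

Consider the basis
$$S=\{t,s_0,\dots,s_6\},\qquad s_j=t^{m_j}y_jt^{m_j},\qquad m_j=(j+1)(2r+1)$$
of $F$. Each element of $S$ is represented by a path of odd length.

\begin{prop}\label{short words}
Every nontrivial element of $F$ of length at most $2r$ in the basis $S$ is conjugate to the class of an admissible path in the wedge of loops.
\end{prop}

\begin{proof}
We may assume that the element is a cyclically reduced word in $S$. Powers of $t$ are admissible, so assume that some $s_j^{\pm1}$ occurs. Consider two successive occurrences of such letters in the cyclic word, say $s_i^{\epsilon}t^us_j^{\eta}$ with $\epsilon,\eta=\pm1$ and $|u|\leq 2r$. The two occurrences may coincide.

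After substitution, the letters $y_i^\epsilon$ and $y_j^\eta$ are separated by the power of $t$ with exponent $\epsilon m_i+u+\eta m_j$. If this exponent is zero, then $u$ is divisible by $2r+1$. This forces $u=0$, $i=j$ and $\epsilon=-\eta$, which is impossible in a cyclically reduced word. So any two successive letters $y_i^{\pm1},y_j^{\pm1}$ are separated by a nonzero power of $t$, and the resulting path is admissible.
\end{proof}

Each path given by Proposition \ref{short words} is a power of an admissible path that is not a proper power. Choose one such root in each class up to cyclic rotation and reversal, and omit the class of $t$. Let $\T$ be the finite family consisting of these roots, together with one path for each conjugacy class in Proposition \ref{box paths}.

\subsection{The cylinders}

Let $w,w'$ be admissible paths of the same length $m$. By \emph{attaching a cylinder between $w$ and $w'$} we mean gluing a cylinder of circumference $m$ and height $1$, made of $m$ squares, along $w$ and $w'$. Its $m$ edges that join the two boundary circles are called \emph{vertical}.

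Let $X_1$ be obtained from $X_0$ by attaching a cylinder between $w$ and $t^{|w|}$ for every $w\in\T$. We also allow finitely many \emph{extra cylinders} between admissible paths. They are used only in Section \ref{s9}.

The complex $X_1$ has one vertex. Denote its link by $L_1$. For an oriented edge $e$, let $e^+$ and $e^-$ be the vertices of the link given by the beginning and the end of $e$.

\begin{prop}\label{link one}
The link $L_1$ is a flag simplicial complex, and it contains the link of $X_0$ as a full subcomplex. Any edge path in $L_1$ between two distinct vertices among $y_0^\pm,\dots,y_6^\pm$ has length at least $4$.
\end{prop}

\begin{proof}
The new vertices of the link are the ends of the vertical edges. Each is joined to exactly two old vertices, namely those determined by two consecutive edges of an attaching path. These two vertices are distinct and nonadjacent because the path is straight. There are no other new simplices, so we create no loop, double edge or triangle. This proves the first assertion.

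The vertices $y_j^\pm$ are isolated in the link of $X_0$, so all their neighbors in $L_1$ are new. By admissibility, no new vertex is adjacent to two of them. No two new vertices are adjacent. This excludes paths of lengths $1$, $2$ and $3$.
\end{proof}

\section{Making the free subgroup surject}\label{s6}

The group $\pi_1X_1$ is an HNN extension, so it still acts on a tree without a fixed point. In this section we add relations that express every edge of $X_1$ in terms of $y_0,\dots,y_6$.

Let $e_1,\dots,e_M$ be the edges of $X_1$ other than $y_0,\dots,y_6$, with arbitrary orientations. All of them are loops. Put $N=300M+200$. Let $X_2$ be obtained from $X_1$ by adding loops $y_7,\dots,y_N$, and then attaching squares along the paths
\begin{align}
&y_i\,y_{i+1}\,y_{i+3}\,y_{i+7}, && 0\leq i\leq N-7,\label{first}\\
&e_m\,y_{300m}\,y_{300m+100}\,y_{300m+200}, && 1\leq m\leq M.\label{second}
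\end{align}
Let $L_2$ be the link of the vertex of $X_2$. We call the edges of $L_2$ given by the corners of the squares (\ref{first}) \emph{short}, and those given by the corners of the squares (\ref{second}) \emph{long}.

\begin{prop}\label{girth}
No short or long edge lies on an embedded cycle of length at most $4$ in the $1$-skeleton of $L_2$. Here cycles of lengths $1$ and $2$ are included.
\end{prop}

\begin{proof}
We begin with cycles made of short edges. A short edge joins $y_i^-$ to $y_j^+$, where
$$j-i\in\Delta=\{1,2,4,-7\}.$$
The pair $(i,j)$ determines both the square and its corner. So the short edges form a bipartite graph without multiple edges. The positive differences between elements of $\Delta$ are $1,2,3,8,9,11$, and each occurs once. A cycle with vertices $y_i^-,y_j^+,y_{i'}^-,y_{j'}^+$, where $i\neq i'$, would give
$$(j-i)-(j-i')=(j'-i)-(j'-i')\neq0,$$
and hence $j=j'$. Thus there is no embedded cycle of length at most $4$ made of short edges.

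Next, suppose that an embedded cycle of length at most $4$ contains a long edge. Call the vertices $y_{100u}^\pm$ with $u\geq3$ \emph{marked}. The long edges are pairwise disjoint. Each of them joins a marked vertex, say of index $100u$, either to a vertex of $L_1$ or to a marked vertex of index $100u\pm100$.

Follow the rest of the cycle, starting from this marked vertex of index $100u$. We have at most three steps, and the first is along a short edge. A short edge changes the index by a nonzero amount of absolute value at most $7$, and it exchanges the signs $+$ and $-$. So after one or two short edges of an embedded path, we are at a vertex that is not marked and is not in $L_1$. Only short edges are available there. Hence all the remaining edges are short, and we end at a vertex $y_j^\pm$ with $|j-100u|\leq21$. This cannot be the other endpoint of the long edge.

Finally, consider an embedded cycle that contains no long edge, but contains both a short edge and an edge of $L_1$. It contains a path in $L_1$ between two distinct vertices among $y_0^\pm,\dots,y_6^\pm$. By Proposition \ref{link one}, the cycle has length at least $5$.
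\end{proof}

\begin{cor}\label{npc}
The complex $X_2$ is compact, nonpositively curved and of dimension $n+1$. The natural map $Z'\to X_2$ is a local isometry. The group $G=\pi_1X_2$ is generated by $y_0,\dots,y_6$.
\end{cor}

\begin{proof}
The link $L_2$ is obtained from the flag complex $L_1$ by adding vertices and edges. By Proposition \ref{girth}, these create no loop, double edge or triangle. So $L_2$ is flag. No added edge joins two vertices coming from $Z'$, so each link of $Z'$ is a full subcomplex of $L_2$.

The relations (\ref{first}) express $y_7,\dots,y_N$ successively in terms of $y_0,\dots,y_6$. The relations (\ref{second}) do the same for all the other edges.
\end{proof}

Sending every edge to $1\in\Z/2$ defines a surjection $G\to\Z/2$. Let $\Gamma$ be its kernel, and let $X$ be the corresponding double cover of $X_2$. Closed edge paths in $Z'$ have even length, so the local isometry $Z'\to X_2$ lifts to $X$. The group $\Gamma=\pi_1X$ is infinite, because the loop $t$ is still straight in $X_2$ and $t^2\in\Gamma$.

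\section{The fixed point property}\label{s7}

We can now finish the proof of the first assertion of Theorem \ref{main}.

\begin{theorem}\label{fixed point}
For any choice of extra cylinders, the group $\Gamma$ has $\FW{n}$.
\end{theorem}

\begin{proof}
Let $\Gamma$ act on a CAT(0) cube complex $Y$ of dimension at most $n$. After subdividing $Y$, we may assume that there are no inversions. Put $\lambda=\ell(t^2)/2$.

Let $g\in\Gamma$ be conjugate in $G$ to $w^j$, where $w\in\T\cup\{t\}$ and $j\in\Z$. Because of the cylinders, $g$ is conjugate in $G$ to $t^{j|w|}$, and this exponent is even. Multiplying the conjugating element by $t$ if necessary, we may take it in $\Gamma$. Therefore
\begin{equation}\label{proportional}
\ell(g)=\lambda\,|j|\,|w|.
\end{equation}

Let $a_i,b_i\in\Gamma$ be the images of $\alpha_i^2,\beta_i^2$. By Proposition \ref{box paths} and (\ref{proportional}), these elements satisfy the assumptions of Theorem \ref{inequality} with $\mu=4n\lambda$. Moreover, $\ell(a_i^kb_i^k)=(4k+2R)\lambda$ for every $i$. The theorem gives
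$$(4k+2R)\lambda\leq 4nc\lambda=2R\lambda.$$
Hence $\lambda=0$.

By Corollary \ref{npc}, the image of $S$ generates $G$. All elements of $S$ map outside $\Gamma$. So $\Gamma$ is generated by the finite symmetric set $\Sigma$ of images of products of two elements of $S\cup S^{-1}$. An element of length at most $r$ in $\Sigma$ is the image of a word of length at most $2r$ in $S$. By the choice of $\T$, it is conjugate in $G$ to a power of a member of $\T\cup\{t\}$. By (\ref{proportional}), its translation length is zero. Proposition \ref{finite test} now shows that $\Gamma$ fixes a point of $Y$.
\end{proof}

\section{Hyperbolicity}\label{s8}

In this section we assume that $\pi_1Z$ is hyperbolic, and we attach no extra cylinders.

\begin{prop}\label{first hyperbolic}
The group $\pi_1X_1$ is hyperbolic.
\end{prop}

\begin{proof}
The group $\pi_1X_0$ is a free product of $\pi_1Z$ and a free group of finite rank, so it is hyperbolic. The group $\pi_1X_1$ is a multiple HNN extension of it, in which $w$ is conjugated to $t^{|w|}$ for each $w\in\T$. The edge groups are infinite cyclic, hence quasi-isometrically embedded.

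The members of $\T\cup\{t\}$ represent conjugacy classes in the free factor $\pi_1K*F$, which is a free group. They are not proper powers, and no two of them are conjugate up to inversion. So the cyclic subgroups that they generate form a malnormal family in this free factor, and hence in $\pi_1X_0$.

Each edge of the Bass--Serre tree has an end corresponding to some $w\in\T$ and an end corresponding to a power of $t$. By malnormality, a nontrivial element that fixes the edge fixes no other edge at the first of these ends. In particular, the edge cannot be the middle edge of a fixed segment of length $3$. The claim follows from Theorem \ref{combination}.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{main}]
It is enough to show that the $1$-skeleton of the universal cover $\widetilde X_2$ is hyperbolic. Consider an isometrically embedded $m\times m$ grid in it, with $m\geq2$. Every $4$-cycle in a CAT(0) cube complex bounds a square, so the grid extends to a cubical map $[0,m]^2\to\widetilde X_2$.

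The four squares around an interior vertex of the grid give an embedded $4$-cycle in $L_2$. By Proposition \ref{girth}, none of them lies over a square (\ref{first}) or (\ref{second}). Every square of the grid has an interior vertex. Hence the grid projects into $X_1$, and it lifts to $\widetilde X_1$.

The map $\widetilde X_1\to\widetilde X_2$ does not increase distances in the $1$-skeleton, so the lifted grid is also isometrically embedded. By Proposition \ref{first hyperbolic} and Theorem \ref{grids}, this bounds $m$. A second application of Theorem \ref{grids} shows that $\widetilde X_2$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dimension}]
Take $n=d-1$ and let $Z$ be a point. The infinite hyperbolic group $\Gamma$ acts properly in dimension $d$, and by Theorem \ref{fixed point} it does not act properly in any smaller dimension.

The complex $X_0$ is homotopy equivalent to a graph, and $X_2$ is obtained from it by attaching cells of dimensions $1$ and $2$. So the aspherical complex $X_2$ is homotopy equivalent to a $2$-complex, and $\Gamma$ has cohomological dimension at most $2$. It has $\FW{1}$, so it is not free. By Stallings' theorem, its cohomological dimension is exactly $2$.
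\end{proof}

\section{Groups without finite quotients}\label{s9}

In this section we use the extra cylinders to remove all nontrivial finite quotients of $\Gamma$.

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
Let $\Lambda$ be a group as in Theorem \ref{simple}, and let $B$ be the quotient of the product of trees by $\Lambda$. It is a compact nonpositively curved square complex. Since $\Lambda$ is infinite and simple, it preserves the two factors. The edges of $B$ that come from the first factor form a finite graph in which every vertex has degree at least $2$. This graph contains a cyclically reduced closed path. The path is straight, since no two of these edges meet at a corner of a square.

Replace $Z$ by the wedge $Z\vee B$. This complex is nonpositively curved, it has dimension at most $n+1$, and the inclusion of $Z$ is a local isometry. After subdivision, the path above gives an admissible path $\gamma$ in $X_0$, of some length $m\geq2$. Attach extra cylinders between $\gamma$ and each of the admissible paths
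$$t^m,\qquad y_jt^{m-1}\quad(0\leq j\leq6),\qquad y_0^{-1}t^{m-1}.$$
Construct $G$ and $\Gamma$ as in Section \ref{s6}. By Theorem \ref{fixed point}, $\Gamma$ has $\FW{n}$.

Consider a finite quotient of $G$. The image of $\Lambda$ in it is trivial, so $\gamma$ maps to the identity, and so do the nine paths above. In this quotient we therefore have
$$t^m=1,\qquad y_0=\dots=y_6=t,\qquad y_0^{-1}=t.$$
Since $y_0,\dots,y_6$ generate $G$, the quotient has order at most $2$.

A subgroup of finite index in $\Gamma$ contains a normal subgroup of finite index in $G$. We have shown that this normal subgroup has index at most $2$ in $G$. It is contained in $\Gamma$, so it equals $\Gamma$. Hence $\Gamma$ has no proper subgroup of finite index.
\end{proof}

\end{document}
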